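\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{df}[thm]{\bf Definition}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem*{thm*}{Theorem}

\newcommand{\pf}{\noindent{\bfseries Proof. }}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\Oi}{\mathcal{O}^{int}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
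\newcommand{\te}{\widetilde{e}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\tL}{\mathtt{L}}
\newcommand{\tR}{\mathtt{R}}

\numberwithin{equation}{section}

\begin{document}
\title[Crystal bases for quantum ortho-symplectic superalgebras]
{A short construction of crystal bases for quantum ortho-symplectic superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kwon proved that the integrable modules with polynomial weights over a quantum ortho-symplectic superalgebra of type $B$ or $C$ form a semisimple category, and that each irreducible one has a unique crystal base, realized by ortho-symplectic tableaux. We give a short proof which needs neither super duality nor a character formula for these modules. The main step lifts certain elements of a Fock space crystal to singular vectors by temporarily adding even letters to the alphabet.
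\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{}
Integrable highest weight modules over a quantum Kac-Moody algebra have crystal bases by a theorem of Kashiwara \cite{Kas} (see \cite{Han} for a recent alternative proof). An isotropic odd simple root creates two obstacles. Modules need not be semisimple, and a connected crystal may contain several elements killed by all the raising operators. Benkart, Kang and Kashiwara \cite{BKK} overcame both for the polynomial representations of $\gl_{m|n}$.

For the ortho-symplectic superalgebras $\g_{m|n}$, Kwon found a suitable category $\Oi(m|n)$ and its $q$-analogue $\Oi_q(m|n)$. He constructed crystal bases for $\g=\mf b,\mf b^\bullet,\mf c$ in \cite{K1}, and for $\g=\mf d$ in \cite{K2}. Crystal bases of parabolic Verma modules and of the negative half were later obtained by Jang, Kwon and Uruno \cite{JKU1,JKU2}.

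The proof in \cite{K1} derives semisimplicity from the super duality of Cheng, Lam and Wang \cite{CLW}. It then shows that a candidate crystal lattice has full rank by computing the irreducible characters. This computation requires a new family of tableaux, a Schur expansion of their generating function, their identification with the classical crystals of types $B$ and $C$, and super duality once more. We are not aware of another proof.

\subsection{}
The purpose of this paper is to prove the main result of \cite{K1} without these steps. Let $m\ge1$ and $n\in\Z_{\ge0}\cup\{\infty\}$.

\begin{thm*}[Kwon]
Let $\g$ be $\mf b$, $\mf b^\bullet$ or $\mf c$. The categories $\Oi_q(m|n)$ and $\Oi(m|n)$ are semisimple, closed under tensor products, and equivalent. Every irreducible object $L_q(\lambda,\ell)$ of $\Oi_q(m|n)$ has a crystal base, unique up to a scalar. Its crystal is the set $\bT(\lambda,\ell)$ of ortho-symplectic tableaux.
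\end{thm*}

The equivalence is one of abelian categories, over a common ground field, and it preserves characters; see Corollary \ref{equivalence}.

For semisimplicity, we write the Casimir eigenvalue as a sum over the boxes of $\lambda$. Integrability makes every term negative, while a second singular vector in a highest weight module would have a strictly larger diagram.

For the crystal base, we show that the obvious crystal base of a Fock space splits into irreducible pieces. It suffices to lift one element $b$ of each connected component to a singular vector, and this is done in Lemma \ref{lifting}. The node that distinguishes $\g_{m|n}$ from $\gl_{m|n}$ sees only the letter $1$. So we insert new even letters into the alphabet and use Kashiwara operators to turn all odd letters of $b$ into even ones, leaving every $1$ in place. The result lifts by Kashiwara's theorem for ordinary quantum groups, and the reverse operators carry the lift back.

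Ortho-symplectic tableaux play no part in existence or uniqueness. They are identified with the crystal separately, again without characters. The main results we quote are Kashiwara's theorem and the theory of polynomial representations of $\gl_{m|n}$ and their crystals. Both are also used in \cite{K1}. No result proved in \cite{K1} is used.

Several ideas are borrowed. The categories, the use of Hayashi's Fock spaces \cite{Ha} and the tableaux are Kwon's. Passing through a larger superalgebra is the idea behind super duality \cite{CLW} and behind the truncation functors of Kwon, Lee and Okado \cite{KLO1}; we apply it to a single vector of a crystal lattice. Casimir eigenvalues for oscillator modules were compared with their non-super counterparts in \cite{CKW}. We reduce $\mf b^\bullet$ to $\mf b$ by the substitution $q\mapsto\sqrt{-1}\,q$, a correspondence due to Zhang \cite{Z}, Clark, Fan, Li and Wang \cite{CFLW}, and Xu and Zhang \cite{XZ}.

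\subsection{}
Section \ref{algebras} fixes the notation, and Section \ref{semisimplicity} proves semisimplicity. Section \ref{Fock} sets up the Fock space, and Section \ref{splitting} decomposes its crystal base. Section \ref{tableaux} shows that the ortho-symplectic tableaux form a connected component. Section \ref{conclusion} treats $\mf b^\bullet$ and uniqueness, and completes the proof.

\section{Ortho-symplectic superalgebras and integrable modules}\label{algebras}
In this section we describe the setting of \cite{K1}. We relabel the letters $\overline m,\dots,\overline1,\frac12,\frac32,\dots$ used there as $1,2,\dots$, and the simple roots as $0,1,\dots$.

\subsection{The Lie superalgebra $\g_{m|n}$}
Let $\J_{m|n}=\{a\in\Z\mid 1\le a\le m+n\}$ and $I=\{i\in\Z\mid0\le i<m+n\}$. A letter $a\in\J_{m|n}$ is even if $a\le m$ and odd otherwise. Put $s=2$ for $\g=\mf c$, and $s=1$ for $\g=\mf b,\mf b^\bullet$.

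The weight lattice $P$ consists of the finite integral combinations $\gamma=\ell\Lambda_0+\sum_a\gamma_a\delta_a$, and $\ell$ is called the level of $\gamma$. Let $P^\vee$ be the lattice spanned by the coordinate functions. The simple roots and coroots are
\[
\alpha_i=\begin{cases}-s\delta_1&(i=0),\\ \delta_i-\delta_{i+1}&(i\ge1),\end{cases}
\qquad
\langle h_i,\gamma\rangle=\begin{cases}\ell-2\gamma_1/s&(i=0),\\ \gamma_m+\gamma_{m+1}&(i=m),\\ \gamma_i-\gamma_{i+1}&(i\ne0,m).\end{cases}
\]
The parity $p(i)$ is $1$ if $i=m$, or if $i=0$ and $\g=\mf b^\bullet$. It is $0$ otherwise. We write $\gamma'\ge\gamma$ if $\gamma'-\gamma\in\sum_i\Z_{\ge0}\alpha_i$.

Let $\g_{m|n}$ be the complex contragredient Lie superalgebra with these data and Cartan subalgebra $\C\otimes P^\vee$. For finite $n$ and $\g=\mf b,\mf b^\bullet,\mf c$, it is the sum of a one-dimensional center and $\mf{osp}(2m+1|2n)$, $\mf{osp}(2n+1|2m)$, $\mf{osp}(2n|2m)$, respectively. The indices $i\ge1$ give the subalgebra $\gl_{m|n}$.

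\subsection{The quantum superalgebra $U_q(\g_{m|n})$}
Put $v=q^{2/s}$, and
\[
q_0=q^{-s},\qquad q_i=v^{-1}\ \ (1\le i\le m),\qquad q_i=v\ \ (i>m),\qquad t_i=q_i^{h_i}.
\]
Let $[k]_z=(z^k-z^{-k})/(z-z^{-1})$, and abbreviate $[k]_i=[k]_{q_i}$ and $[k]=[k]_v$. Let $\widetilde U$ be the $\Q(q)$-superalgebra generated by the group $\{q^h\mid h\in P^\vee\}$ and elements $e_i,f_i$ of parity $p(i)$ and weights $\alpha_i,-\alpha_i$, subject to
\begin{equation}\label{relation}
e_if_j-(-1)^{p(i)p(j)}f_je_i=\delta_{ij}\frac{t_i-t_i^{-1}}{q_i-q_i^{-1}}.
\end{equation}
It acts on tensor products, with the usual sign rule, through
\[
\Delta(q^h)=q^h\otimes q^h,\quad \Delta(e_i)=e_i\otimes t_i^{-1}+1\otimes e_i,\quad \Delta(f_i)=f_i\otimes1+t_i\otimes f_i .
\]

Yamane's Hopf superalgebra $U=U_q(\g_{m|n})$ is the quotient of $\widetilde U$ by relations of Serre type, which include $e_m^2=f_m^2=0$. We need only the following facts from \cite{Ya}. The algebra $U$ has a triangular decomposition and an anti-involution $\tau$ which fixes $q^h$ and exchanges $e_i$ with $f_i$. Its relations specialize at $q=1$ to defining relations of $\g_{m|n}$.

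The triangular decomposition provides an irreducible $U$-module of each highest weight. Hence every irreducible highest weight $\widetilde U$-module is a $U$-module. A nonzero weight vector killed by all $e_i$ is called {\it singular}.

\subsection{The categories $\Oi(m|n)$ and $\Oi_q(m|n)$}
As in \cite{K1}, the $\Z_2$-grading of a module is determined by its weights.

\begin{df}\label{category}{\rm
The category $\Oi(m|n)$, respectively $\Oi_q(m|n)$, consists of the modules $M$ over $\g_{m|n}$, respectively $U$, such that
\begin{itemize}
\item[(1)] $M=\bigoplus_{\gamma\in P}M_\gamma$ with $\dim M_\gamma<\infty$;
\item[(2)] all coordinates $\ell,\gamma_a$ of the weights of $M$ are non-negative, and only finitely many levels occur;
\item[(3)] $f_0$ acts locally nilpotently.
\end{itemize}}
\end{df}

\begin{lem}\label{weights}
Only finitely many weights with non-negative coordinates lie above a given $\gamma\in P$. If $M$ satisfies {\rm(1)} and {\rm(2)}, then {\rm(3)} holds if and only if $\gamma_1\le s\ell$ for all weights of $M$.
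\end{lem}
\pf If $\gamma'\ge\gamma$, the levels agree and $\sum_{a\ge k}\gamma'_a\le\sum_{a\ge k}\gamma_a$ for all $k$. This gives the first claim. The bound on $\gamma_1$ clearly implies (3). Conversely, $e_0$ is locally nilpotent by (2). So (3) makes $M$ locally finite over the subalgebra of type $\mf{sl}_2$ or $\mf{osp}(1|2)$ at the node $0$. The weights are then stable under the reflection $\gamma_1\mapsto s\ell-\gamma_1$, and (2) gives the bound. \qed\vskip2mm

Thus membership in either category depends only on the character. In particular both are closed under subquotients, tensor products and the duality $M^\vee=\bigoplus_\gamma M_\gamma^*$, where $(x\phi)(u)=\phi(\tau(x)u)$.

\section{Semisimplicity of $\Oi(m|n)$ and $\Oi_q(m|n)$}\label{semisimplicity}
In this section we show that highest weight modules in the two categories are irreducible, and deduce semisimplicity.

\subsection{Polynomial modules}
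A partition $\lambda$ is a hook partition if $\lambda_{m+1}\le n$. In that case let $\nu=(\lambda_{m+1},\lambda_{m+2},\dots)$, with conjugate $\nu'$, and put
\[
\lambda^\natural=\sum_{a\le m}\lambda_a\delta_a+\sum_{j\ge1}\nu'_j\delta_{m+j},\qquad \Lambda(\lambda,\ell)=\ell\Lambda_0+\lambda^\natural .
\]
For finite $n$ we use two standard facts (see \cite{BR} and \cite[Section 3.2]{CW}).
\begin{itemize}
\item[(P1)] A finite dimensional weight $\gl_{m|n}$-module with weights in $\sum_a\Z_{\ge0}\delta_a$ is a direct sum of irreducible modules $V(\lambda)$ of highest weight $\lambda^\natural$, with $\lambda$ a hook partition.
\item[(P2)] If $V(\mu)$ occurs in $V(\kappa)\otimes V(\lambda)$, then $\mu\supset\lambda$.
\end{itemize}

Let $\cP(\g)$ be the set of pairs $(\lambda,\ell)$, where $\lambda$ is a hook partition and $\ell$ is an integer with $2\lambda_1\le s\ell$, required to be even if $\g=\mf b^\bullet$. We include the pair $(\emptyset,0)$, which labels the trivial module. Write $L(\lambda,\ell)$ and $L_q(\lambda,\ell)$ for the irreducible modules of highest weight $\Lambda(\lambda,\ell)$ over $\g_{m|n}$ and $U$.

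\subsection{Highest weight modules}
\begin{prop}\label{irreducible}
A highest weight module $M$ in $\Oi(m|n)$, respectively $\Oi_q(m|n)$, is isomorphic to $L(\lambda,\ell)$, respectively $L_q(\lambda,\ell)$, for some $(\lambda,\ell)\in\cP(\g)$. In the second case $M$ has the same character as $L(\lambda,\ell)$.
\end{prop}
\pf First let $M\in\Oi(m|n)$ with $n$ finite. Grading by $\sum_a\gamma_a$ decomposes $M$ into finite dimensional $\gl_{m|n}$-modules. By (P1), every singular vector has a weight $\Lambda(\mu,\ell)$ with $\mu$ a hook partition. Since it generates a finite dimensional module at the node $0$, we have $(\mu,\ell)\in\cP(\g)$.

Let $\Lambda(\lambda,\ell)$ be the highest weight. The negative roots outside $\gl_{m|n}$ have the form $\delta_a$ or $\delta_a+\delta_b$. Their root vectors span a subalgebra $\mf u^-$, and $M$ is a $\gl_{m|n}$-quotient of $U(\mf u^-)\otimes V(\lambda)$. By (P1) and (P2), $\mu\supset\lambda$.

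Normalize the invariant form so that $(\delta_a|\delta_b)=\pm\delta_{ab}$, with the sign $+$ for even letters. Then $(\Lambda_0|\delta_a)=-s/2$. The Casimir element acts on a singular vector of weight $\gamma$ by $c(\gamma)=(\gamma+2\rho|\gamma)$, where $2(\rho|\alpha_i)=(\alpha_i|\alpha_i)$ for all $i$. Explicitly,
\[
2(\rho|\delta_i)=2-2i-s\quad(i\le m),\qquad 2(\rho|\delta_{m+j})=2j-2m-s .
\]
Adding a box in row $i$ and column $j$ raises one coordinate $\gamma_a$ from $k-1$ to $k$. Here $(a,k)=(i,j)$ if $i\le m$, and $(a,k)=(m+j,i-m)$ if $i>m$. This changes $c$ by $(\delta_a|\delta_a)(2k-1)+2(\rho|\delta_a)-s\ell$, which has the same expression in both cases. We obtain
\[
0=c(\Lambda(\mu,\ell))-c(\Lambda(\lambda,\ell))=\sum_{(i,j)\in\mu/\lambda}\bigl(2j-s\ell-2i+1-s\bigr).
\]
Every term is negative, because $2j\le2\mu_1\le s\ell$. So $\mu=\lambda$, and $M$ is irreducible.

If $n=\infty$, then $M$ is the union of the modules generated by its highest weight vector over $\g_{m|n'}$, for large finite $n'$. These are irreducible, hence so is $M$.

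Finally let $M\in\Oi_q(m|n)$. We take the classical limit, as in \cite{K1}. The monomials in the $f_i$ applied to a highest weight vector span a $\Q[q,q^{-1}]$-module which is stable under the $e_i$ and free in each weight. At $q=1$ it gives a highest weight $\g_{m|n}$-module with the character of $M$. This module lies in $\Oi(m|n)$, so it is some $L(\lambda,\ell)$. The same applies to the irreducible quotient of $M$. That quotient therefore has the character of $M$, and equals $M$. \qed

\begin{thm}\label{semisimple}
Every module in $\Oi(m|n)$ or $\Oi_q(m|n)$ is a direct sum of irreducible highest weight modules.
\end{thm}
\pf This is the usual duality argument, also used in \cite{K1}. Let $\gamma$ be a weight of $M$, and let $\Lambda\ge\gamma$ be a maximal weight. Choose $u\in M_\Lambda$ and $\phi\in M_\Lambda^*$ with $\phi(u)\ne0$. By Proposition \ref{irreducible} they generate isomorphic irreducible submodules $N\subset M$ and $N'\subset M^\vee$. The natural map $M\to(N')^\vee$ is nonzero on $N$, hence bijective on $N$ by comparison of characters. So $N$ is a direct summand.

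The number $\sum_{\gamma'\ge\gamma}\dim M_{\gamma'}$ is finite by Lemma \ref{weights}. Induction on it shows that $M_\gamma$ lies in a sum of irreducible highest weight submodules. \qed

\section{The Fock space and its crystal}\label{Fock}
In this section we collect the facts on crystals that we quote, and construct the Fock space.

\subsection{Crystal bases}
Let $M\in\Oi_q(m|n)$ and $u\in M_\gamma$. For $i\ne m$ write $u=\sum_kf_i^{(k)}u_k$, where $e_iu_k=0$, $k\ge\max\{0,-\langle h_i,\gamma\rangle\}$ and $f_i^{(k)}=f_i^k/[k]_i!$. For $i>m$ put
\[
\te_iu=\sum_kf_i^{(k-1)}u_k,\qquad \tf_iu=\sum_kf_i^{(k+1)}u_k .
\]
For $i<m$, multiply these two sums by $q_i^{1+\langle h_i,\gamma\rangle}$ and $q_i^{1-\langle h_i,\gamma\rangle}$, respectively. Finally put $\te_m=e_m$ and $\tf_m=q_mf_mt_m^{-1}$. These are the Kashiwara operators of \cite{BKK,K1}. They preserve submodules.

Let $\A\subset\Q(q)$ be the local ring at $q=0$. A {\it crystal base} of $M$ is a pair $(L,B)$ with the following properties. The $\A$-lattice $L$ is graded by weights and stable under all $\te_i,\tf_i$. The set $B$ is the union of a weight basis of $L/qL$ and its negative, and $B\cup\{0\}$ is stable under all $\te_i,\tf_i$. For $b,b'\in B$, we have $\tf_ib=b'$ if and only if $\te_ib'=b$. The {\it crystal} is the colored graph $B/\{\pm1\}$.

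From here until the end of Section \ref{tableaux}, we assume $\g=\mf b$ or $\mf c$. A tensor product of crystal bases is then a crystal base \cite[Proposition 2.8]{BKK}. On $b_1\otimes b_2$, the operator $\tf_i$ acts on the second factor if
\begin{equation}\label{tensor rule}
\begin{cases}
\varphi_i(b_2)>\varepsilon_i(b_1)&(i<m),\\
\langle h_m,\wt b_2\rangle>0&(i=m),\\
\varphi_i(b_1)\le\varepsilon_i(b_2)&(i>m),
\end{cases}
\end{equation}
and on the first factor otherwise. A sign can occur only for $i=m$. Here $\varepsilon_i(b)$ and $\varphi_i(b)$ count how often $\te_i$ and $\tf_i$ can be applied to $b$.

For $n=0$, the algebra $U$ is an ordinary quantum group, and rescaling the weight spaces by powers of $q$ turns our operators into Kashiwara's lower ones. His existence and uniqueness theorems \cite[Theorems 2 and 3]{Kas} give the following.
\begin{itemize}
\item[(K)] Let $n=0$, and let $(L,B)$ be a crystal base of a finite dimensional module. Suppose $B=\pm B^\circ$ for a basis $B^\circ$ such that $B^\circ\cup\{0\}$ is stable under all $\te_i,\tf_i$. Then every $b\in B$ killed by all $\te_i$ is the class of a singular vector in $L$.
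\end{itemize}

\subsection{Words and semistandard tableaux}
For letters $x,y$, write $x\preceq y$ if $x<y$, or if $x=y$ is even. A tableau is semistandard if $x\preceq y$ whenever $x$ is to the left of $y$ in a row, and $y\not\preceq x$ whenever $x$ is above $y$ in a column. We identify a tableau with its word, reading the columns from left to right and each column upwards.

Let $SST(\lambda)$ be the set of semistandard tableaux of shape $\lambda$. It is nonempty exactly for hook partitions. Let $H_\lambda\in SST(\lambda)$ have row $a$ filled with $a$ for $a\le m$, and the rest of column $j$ filled with $m+j$. Its weight is $\lambda^\natural$.

Let $\bP(w)$ be the insertion tableau of a word $w$ \cite{BR}. The next facts reduce to those for even letters \cite{Ful} by standardization, in which equal even letters are numbered from left to right and equal odd letters from right to left.
\begin{itemize}
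\item[(T1)] $\bP(w)$ is obtained by row insertion from left to right, or by column insertion from right to left. It equals $w$ if $w\in SST(\lambda)$. The relation $\bP(w)=\bP(w')$ is compatible with concatenation and with erasing all letters $1$.
\item[(T2)] The length of the first row of $\bP(w)$ is the maximal length of a subword $x_1\preceq x_2\preceq\cdots$ of $w$.
\item[(T3)] $\bP$ maps the semistandard tableaux whose shape is $\lambda$ rotated by $180^\circ$ bijectively onto $SST(\lambda)$.
\end{itemize}

For $i\ge1$, the operators $\te_i,\tf_i$ act on words by $\tf_i(i)=i+1$ and \eqref{tensor rule}. We quote the following from \cite[Theorems 4.4, 4.8, 5.1 and Section 4.4]{BKK} and \cite{KK}, where words and tensor products are written in the opposite order.
\begin{itemize}
\item[(T4)] The semistandard tableaux of a given skew shape, together with $0$, are stable under $\te_i,\tf_i$ $(i\ge1)$. The map $\bP$ commutes with these operators.
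\item[(T5)] $SST(\lambda)$ is connected. It is the crystal of the irreducible $U_q(\gl_{m|n})$-module of highest weight $\lambda^\natural$.
\end{itemize}
These statements extend to $n=\infty$ by taking unions.

\subsection{The Fock space}
A {\it column} is a possibly empty semistandard tableau with one column. It is determined by its weight $k=\sum_ak_a\delta_a$, where $k_a\le1$ for even $a$, and we denote it by $|k\rangle$. Put $|k\rangle=0$ if $k$ is not the weight of a column. On the space $\W$ with the columns as a basis, define
\begin{equation}\label{action}
e_i|k\rangle=[k_i+1]\,|k+\alpha_i\rangle,\qquad f_i|k\rangle=[k_{i+1}+1]\,|k-\alpha_i\rangle\qquad(i\ge1).
\end{equation}
These operators satisfy \eqref{relation}. For $i\ne j$ the products $e_if_j$ and $f_je_i$ have the same coefficients, and the case $i=j<m$ is immediate. For $i=j=m$, at most one product is nonzero on $|k\rangle$, and their sum acts by $[k_m+k_{m+1}]$. For $i=j>m$, use $[a][b+1]-[a+1][b]=[a-b]$.

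Put $\V=\W^{\otimes s}$, with all weights shifted by $\Lambda_0$. Let $f_0$ add a $1$ on top of each of the $s$ columns, and let $e_0$ remove a $1$ from each. The result is $0$ when this is impossible. The commutator of $e_0$ and $f_0$ acts by $\langle h_0,\gamma\rangle\in\{1,0,-1\}$. Any product of $e_0$ with $f_1$, or of $f_0$ with $e_1$, changes the number of $1$'s by $s+1$ and so vanishes. The operators with $i\ge2$ do not involve the letter $1$. Hence $\V$ is a $\widetilde U$-module.

Fix $\ell\ge0$, and define the Fock space
\[
\F=\F_{m|n}=\V^{\otimes\ell}.
\]
Let $\cB$ be its basis consisting of the tensor products of $s\ell$ columns, and let $\cL$ be the $\A$-span of $\cB$. We also regard $\cB$ as a basis of $\cL/q\cL$.

\begin{prop}\label{Fock crystal}
The module $\F$ belongs to $\Oi_q(m|n)$ and is semisimple over $U_q(\gl_{m|n})$. The pair $(\cL,\pm\cB)$ is a crystal base of $\F$.
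\end{prop}
\pf We use a polarization, as in \cite[Theorem 2.12]{BKK} and \cite{KLO2}. Make the columns orthogonal, with
\[
\bigl(|k\rangle,|k\rangle\bigr)=\prod_a\prod_{j=1}^{k_a}\bigl(v^{j-1}[j]\bigr)^{-1}\in1+q\A .
\]
By \eqref{action}, $e_i$ is adjoint to $q_if_it_i^{-1}$ on $\W$ for $i\ge1$. The same holds for $i=0$ on $\V$ with the product form. By the formulas for $\Delta$, this property passes to tensor products. Looking at the lowest power of $q$, we see that $(u,u)\ne0$ for every nonzero $u\in\F$.

Taking orthogonal complements now shows that $\F$ is semisimple, both over $\widetilde U$ and over its subalgebra of type $\gl_{m|n}$. The $\widetilde U$-summands are highest weight modules by Lemma \ref{weights}, so $\F$ is a $U$-module. Its weights show that it lies in $\Oi_q(m|n)$.

On $\W$, and modulo $q$, the operators $\tf_i$ and $\te_i$ $(i\ge1)$ send $|k\rangle$ to $|k-\alpha_i\rangle$ and $|k+\alpha_i\rangle$. For $i<m$ this holds because the strings have at most two elements. For $i>m$ we have $f_i^{(j)}|k\rangle=|k-j\alpha_i\rangle$ when $k_{i+1}=0$. For $i=m$ we have $\te_m|k\rangle=|k+\alpha_m\rangle$ and $\tf_m|k\rangle=v^{k_{m+1}}[k_{m+1}+1]\,|k-\alpha_m\rangle$. On $\V$ we also have $\te_0=e_0$ and $\tf_0=f_0$. The last assertion follows by taking tensor products. \qed\vskip2mm

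The operators with $i\ge1$ act on $b\in\cB$ as they act on the concatenation of its columns. We write $\bP(b)$ for the insertion tableau of this word. For $i=0$, \eqref{tensor rule} becomes the following signature rule.
\begin{itemize}
\item[(S)] Mark each of the $\ell$ factors of $b$ with $+$ if none of its $s$ columns contains $1$, and with $-$ if all of them do. Ignore unmarked factors, and repeatedly cancel adjacent pairs $-+$. Then $\tf_0$ acts on the rightmost remaining $+$, and $\te_0$ on the leftmost remaining $-$. If there is no such sign, the result is $0$.
\end{itemize}

\section{Decomposition of the crystal base of the Fock space}\label{splitting}
In this section we construct the crystal base of $L_q(\lambda,\ell)$ for $\g=\mf b,\mf c$.

\subsection{Primitive elements}
Call $b\in\cB$ {\it primitive} if $\te_0b=0$ and $\bP(b)=H_\lambda$ for some $\lambda$. Its weight is then $\Lambda(\lambda,\ell)$.

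\begin{lem}\label{primitive}
Every connected component of $\cB$ contains a primitive element. For each $(\lambda,\ell)\in\cP(\g)$ there is a primitive element of weight $\Lambda(\lambda,\ell)$.
\end{lem}
\pf In a given component, take an element $b$ with the fewest letters. By (T4) and (T5) we may assume $\bP(b)=H_\lambda$. Then $\te_0b=0$ by minimality.

For the second claim, list the columns of $H_\lambda$ from left to right, follow each by an empty column, and append $s\ell-2\lambda_1$ further empty columns. This element is primitive by (S). \qed\vskip2mm

The next lemma is the main step of the proof.

\begin{lem}\label{lifting}
Every primitive element $b$ is the class of a singular vector in $\cL$.
\end{lem}
\pf Let $\bP(b)=H_\lambda$. Since $b$ has finitely many letters, we may assume that $n$ is finite. Choose $N>m$ such that $\lambda$ has at most $N$ rows. We mark the generators of $U_q(\g_{N|n})$ with primes.

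Rename each odd letter $m+j$ as $N+j$. This identifies $\F$ with the sum of those weight spaces of $\F_{N|n}$ in which the letters $m+1,\dots,N$ do not occur. On this subspace,
\begin{equation}\label{embedding}
e_i=e'_i\ \ (i<m),\qquad e_m=e'_me'_{m+1}\cdots e'_N,\qquad e_i=e'_{i+N-m}\ \ (i>m).
\end{equation}
Only the middle formula needs comment. The operator $e'_N$ changes a letter $N+1$ to $N$ in one column, and each later operator can only act on that same letter. The coefficients in \eqref{action} are all $1$. The columns to the left contribute the same sign as for $e_m$, and those to the right contribute $(t'_m\cdots t'_N)^{-1}=t_m^{-1}$.

The part of $\bP(b)$ below row $m$ is a semistandard tableau of straight shape, and it contains all the letters greater than $m$. Apply (T5) to it, with the alphabet $\{m+1,\dots,N+n\}$. We obtain a product $X$ of operators $\te'_i,\tf'_i$ with $i>m$ such that every row $a$ of $\bP(Xb)$ is filled with $a$. (For example, if $m=1$ and $N=3$, the tableau with rows $11,45,4$ becomes the one with rows $11,22,3$.)

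The element $Xb$ has only even letters, so it lies in the crystal of $\F_{N|0}$. It is killed by $\te'_i$ for $1\le i<N$. It is also killed by $\te'_0$, by (S), because $X$ does not touch the letter $1$. By (K), it is the class of a singular vector $u'$ in the lattice of $\F_{N|0}$. Having no odd letters, $u'$ is singular in $\F_{N|n}$ as well.

The module $M'=U_q(\gl_{N|n})u'$ is irreducible by Proposition \ref{Fock crystal}. By (T5), its weights are those of the tableaux of shape $\lambda$ over $\J_{N|n}$, shifted by $\ell\Lambda_0$. Moreover $e'_0M'=0$, since $e'_0$ commutes with $f'_i$ for $i\ge1$.

Let $X^*$ be the product $X$ in reverse order, with $\te'_i$ and $\tf'_i$ exchanged. Then $u=X^*u'\in M'$ lies in the lattice and has class $\pm b$. It has the weight of $b$, so $u\in\cL$, and $e_0u=0$. For $i\ge1$, \eqref{embedding} gives $e_iu\in M'$. If $e_iu\ne0$, there is a tableau of shape $\lambda$ which avoids the letters $m+1,\dots,N$ and has weight $\lambda^\natural+\alpha_i$. This contradicts (T5) for $\J_{m|n}$. Hence $u$ is singular. \qed

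\subsection{Irreducible summands}
\begin{thm}\label{components}
Let $\g=\mf b,\mf c$. If $b\in\cB$ is primitive of weight $\Lambda(\lambda,\ell)$, then $L_q(\lambda,\ell)$ is a direct summand of $\F$. It has a crystal base whose crystal is the connected component $\cB_b$ of $b$.
\end{thm}
\pf For each primitive $b$, choose a singular lift $u_b\in\cL$. Put $M_b=Uu_b$ and $L_b=\cL\cap M_b$. The modules $M_b$ are irreducible by Proposition \ref{irreducible}. Their sum is direct: otherwise the kernel of $\bigoplus_bM_b\to\F$ would contain a singular vector, giving a linear relation among the $u_b$.

The image of $L_b$ in $\cL/q\cL$ contains $b$ and is stable under the Kashiwara operators, so it contains $\cB_b$. The sets $\cB_b$ cover $\cB$ by Lemma \ref{primitive}. Nakayama's lemma, applied in each weight, therefore gives
\[
\cL=\bigoplus_bL_b,\qquad\text{and hence}\qquad \cL/q\cL=\bigoplus_bL_b/qL_b .
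\]
The basis $\cB$ is the union of the subsets $\cB_b\subset L_b/qL_b$, so each $\cB_b$ is a basis of its summand. Thus $(L_b,\pm\cB_b)$ is a crystal base of $M_b$. \qed

\section{Ortho-symplectic tableaux as a connected component}\label{tableaux}
In this section we identify the crystals of Theorem \ref{components} with Kwon's tableaux. This is needed only for the explicit description of the crystal.

\subsection{Ortho-symplectic tableaux}
For a column $X$, let $\hgt X$ be its height and $X(i)$ its $i$-th entry from the bottom. For $a\ge0$, write $X\preceq_aY$ if
\[
\hgt X\le\hgt Y+a\qquad\text{and}\qquad X(i+a)\preceq Y(i)\quad(1\le i\le\hgt X-a).
\]
This says that $X\otimes Y$ is a semistandard skew tableau when $X$ ends $a$ rows below $Y$. We call the first inequality the height condition.

Let $\bT(a)$ be the set of pairs of columns $T=T^\tL\otimes T^\tR$ such that $T^\tL\preceq_aT^\tR$ and the second column of $\bP(T)$ has height $\hgt T^\tL-a$. For $\g=\mf c$ we also require $\hgt T^\tR=\hgt T^\tL-a$; in that case $1\in T^\tR$ implies $1\in T^\tL$.

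By (T2) and (T3), there is a unique pair ${}^\tL T\otimes{}^\tR T$ with ${}^\tL T\preceq_0{}^\tR T$ and the same insertion tableau as $T$. We call it the {\it splitting} of $T$. Its heights are
\[
\hgt{}^\tL T=\hgt T^\tL-a,\qquad \hgt{}^\tR T=\hgt T^\tR+a .
\]

Group the $s\ell$ columns of $b\in\cB$ in pairs from the right, and write $b=T_d\otimes\cdots\otimes T_1$. If $s\ell$ is odd, then $T_d$ is a single column, and we put $T_d^\tR={}^\tR T_d=T_d$.

\begin{df}\label{osp tableaux}{\rm
For $(\lambda,\ell)\in\cP(\g)$, let $\bT(\lambda,\ell)$ be the set of $b\in\cB$ such that each pair $T_k$ lies in $\bT(\lambda'_k)$, and
\begin{equation}\label{admissible}
{}^\tR T_{k+1}\preceq_0T_k^\tL,\qquad T_{k+1}^\tR\preceq_{\lambda'_k-\lambda'_{k+1}}{}^\tL T_k\qquad(1\le k<d).
\end{equation}}
\end{df}

The two relations in \eqref{admissible} have the same height condition, namely
\begin{equation}\label{height}
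\hgt T_{k+1}^\tR+\lambda'_{k+1}\le\hgt T_k^\tL .
\end{equation}

\begin{rem}{\rm
This is the set $\bT_{m|n}(\lambda,\ell)$ of \cite[Sections 6 and 8]{K1}, with the same Kashiwara operators. There the shape of $\bP(T)$ is encoded as a signature, and \eqref{height} and \eqref{admissible} are the three admissibility conditions. The splitting is defined there by the combinatorial $R$-matrix. The two definitions agree because a pair of columns is determined by its heights and its insertion tableau.}
\end{rem}

\subsection{Stability and connectedness}
\begin{lem}\label{stable}
The set $\bT(\lambda,\ell)$ is a union of connected components of $\cB$.
\end{lem}
\pf Let $i\ge1$. By (T4), $\te_i$ and $\tf_i$ preserve $\bT(a)\cup\{0\}$ and commute with splitting. Each relation in \eqref{admissible} says that two adjacent columns form a skew tableau after one factor has been split. So it is preserved, again by (T4).

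Now let $i=0$. Since $1\preceq y$ for every letter $y$, we have:
\begin{itemize}
\item[$(*)$] adding or removing a $1$ on top of a column preserves a relation $X\preceq_aY$, as long as the height condition remains true.
\end{itemize}

Let $X,Y$ be columns without $1$, and let $X^+,Y^+$ be the same columns with $1$ added. The $0$-arrows between pairs are
\[
X\otimes Y\to X\otimes Y^+\to X^+\otimes Y^+\quad(\g=\mf b),\qquad X\otimes Y\to X^+\otimes Y^+\quad(\g=\mf c).
\]
By row insertion, $\bP(X\otimes Y^+)$ is $\bP(X\otimes Y)$ with its first column pushed down below a new $1$. The tableau $\bP(X^+\otimes Y^+)$ has at most two columns, so its first row is $11$. By (T1), the remaining rows form $\bP(X\otimes Y)$.

Hence the condition on $\bP$ in the definition of $\bT(a)$ is the same for the three pairs. It implies $\hgt X-a\le\hgt Y$, since $\bP(X\otimes Y)$ is obtained by inserting $\hgt Y$ letters into $X$. With $(*)$, this shows that the $0$-arrows preserve $\bT(a)$ in both directions. The same formulas show that when $T^\tL$ or $T^\tR$ gains or loses a $1$ along an arrow, the splitting changes in the same way on the same side.

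By $(*)$, it remains to show that \eqref{height} is preserved. Put $S=T_{k+1}$ and $T=T_k$. We may assume equality in \eqref{height}. Then the tops of the two columns in each relation \eqref{admissible} are level, so
\[
1\in T^\tL\ \Longrightarrow\ 1\in{}^\tR S,\qquad\qquad 1\in{}^\tL T\ \Longrightarrow\ 1\in S^\tR .
\]
There are two ways in which \eqref{height} could fail.

\textsc{Case 1}. $\tf_0$ adds a $1$ to $S^\tR$. Then $S$ contains no $1$, so $1\notin T^\tL$. The $+$ on which $\tf_0$ acts is thus directly followed by another $+$, which also remains after cancellation. This contradicts (S).

\textsc{Case 2}. $\te_0$ removes a $1$ from $T^\tL$. Then $T=X^+\otimes Y^+$, so $1\in{}^\tL T$ and $1\in S^\tR$. The $-$ on which $\te_0$ acts is thus directly preceded by another $-$, which also remains. This again contradicts (S). \qed

\begin{thm}\label{connected}
The set $\bT(\lambda,\ell)$ is the connected component of a primitive element of weight $\Lambda(\lambda,\ell)$.
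\end{thm}
\pf The elements of $\bT(\lambda,\ell)$ with all $T_k^\tR$ empty are exactly the semistandard tableaux of the rotated shape $\lambda$. By (T3), $\bP$ maps them bijectively onto $SST(\lambda)$. So $\bT(\lambda,\ell)$ is nonempty, and at most one of these elements is primitive, necessarily of weight $\Lambda(\lambda,\ell)$. By Lemmas \ref{primitive} and \ref{stable}, it suffices to show that no other element is primitive.

Suppose that $b$ is such a primitive element. As in \cite{K1}, take the least $k$ with $T_k^\tR\ne\emptyset$. For $j<k$ we have ${}^\tR T_j=T_j^\tL$. Any entry $x$ of $T_k^\tR$ is at most ${}^\tR T_k(1)$, the largest letter of $T_k$. So \eqref{admissible} gives a subword
\[
x\preceq T_{k-1}^\tL(1)\preceq\cdots\preceq T_1^\tL(1)
\]
of the final segment $w=T_k^\tR\otimes T_{k-1}^\tL\otimes\cdots\otimes T_1^\tL$ of the word of $b$. By (T2), the first row of $\bP(w)$ has length at least $k$.

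The tableau $\bP(b)$ arises from $\bP(w)$ by column insertions, which never move a letter out of the first row. The first row of $\bP(b)$ consists of $1$'s. Therefore each of the $k$ columns of $w$ contains $1$. In (S), each of $T_{k-1},\dots,T_1$ then contributes a cancelling pair or nothing, and the factor containing $T_k^\tR$ contributes a $-$ which remains. Hence $\te_0b\ne0$, a contradiction. \qed

\section{Crystal bases of the irreducible modules in $\Oi_q(m|n)$}\label{conclusion}
In this section we pass from $\mf b$ to $\mf b^\bullet$, prove uniqueness, and assemble the theorem.

\subsection{The case $\g=\mf b^\bullet$}
We use the correspondence of \cite{Z,CFLW,XZ}, and verify directly what we need. A superscript $\bullet$ refers to $\mf b^\bullet$, and its absence to $\mf b$. The two types have the same roots and coroots, and $\cP(\mf b^\bullet)\subset\cP(\mf b)$.

\begin{prop}\label{twist}
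For $(\lambda,\ell)\in\cP(\mf b^\bullet)$, the module $L_q^\bullet(\lambda,\ell)$ lies in $\Oi_q(m|n)$. It has a crystal base with the same crystal as $L_q(\lambda,\ell)$.
\end{prop}
\pf Let $\zeta=\sqrt{-1}$ and $\K=\Q(\zeta)(q)$, and define $\theta:\Q(q)\to\K$ by $\theta(q)=\zeta q$. Put $M=\K\otimes_\theta L_q(\lambda,\ell)$, and write its weights as $\gamma=\ell\Lambda_0+\mu$. We have $[k]_{-v}=(-1)^{k-1}[k]_v$ and $[2k]_q=[2]_q[k]_v$. Since $\ell$ is even, it follows that
\[
\theta\bigl([\langle h_i,\gamma\rangle]_i\bigr)=c_i(-1)^{(\alpha_i|\mu)}[\langle h_i,\gamma\rangle]_i ,
\]
where $c_0=(-1)^{\ell/2-1}\theta([2]_q)/[2]_q$ and $c_i=-1$ for $i\ge1$.

The signs $\sigma_{ij}=(-1)^{(\alpha_i|\alpha_j)+p(i)p(j)+p^\bullet(i)p^\bullet(j)}$ satisfy $\sigma_{ij}=\sigma_{ji}$ and $\sigma_{ii}=1$. The simple roots form a basis of $\bigoplus_a\Z\delta_a$. Define characters $\chi_i$ of this lattice by $\chi_i(\alpha_j)=\sigma_{ij}$ for $i<j$, and $\chi_i(\alpha_j)=1$ otherwise. On $M_\gamma$, let $q^h$ act by $q^{\langle h,\gamma\rangle}$, and put
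\[
e_i^\bullet=c_i^{-1}(-1)^{(\alpha_i|\mu+\alpha_i)}\chi_i(\mu)\,e_i,\qquad f_i^\bullet=\chi_i(\mu)\,f_i .
\]
Using $\chi_i(\alpha_j)\chi_j(\alpha_i)=\sigma_{ij}$, we find on $M_\gamma$ that
\begin{multline*}
e_i^\bullet f_j^\bullet-(-1)^{p^\bullet(i)p^\bullet(j)}f_j^\bullet e_i^\bullet\\
=c_i^{-1}(-1)^{(\alpha_i|\mu+\alpha_i-\alpha_j)}\chi_i(\mu-\alpha_j)\chi_j(\mu)\bigl(e_if_j-(-1)^{p(i)p(j)}f_je_i\bigr).
\end{multline*}
The right side equals $\delta_{ij}[\langle h_i,\gamma\rangle]_i$, so \eqref{relation} holds for $\mf b^\bullet$.

On each weight space the new operators are nonzero multiples of the old ones. Hence $M$ is still generated by its highest weight vector $u$ and has no other singular line. So $M=\K\otimes M^\bullet$, with scalars now extended along the inclusion, where $M^\bullet\cong L_q^\bullet(\lambda,\ell)$ is generated by $u$. In particular $M^\bullet$ has the character of $L_q(\lambda,\ell)$ and lies in $\Oi_q(m|n)$.

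Let $(L,B)$ be the crystal base of $L_q(\lambda,\ell)$ from Theorem \ref{components}, with $u\in L$ chosen to have its class in $B$. Let $\A_\K\subset\K$ be the local ring at $q=0$, and put $L_\K=\A_\K\otimes_\theta L$.

For $i\ne m$, the old and new Kashiwara operators are defined by the same decomposition $M=\bigoplus_kf_i^k(\ker e_i)$. On each weight space of a summand they differ by a unit of $\A_\K$ whose value at $0$ is a power of $\zeta$, since $\theta(q)/q$ and $\theta([k]_i)/[k]_i$ are such units. The projections onto the summands are $\tf_i^k\te_i^k-\tf_i^{k+1}\te_i^{k+1}$. They preserve $L_\K$, and they fix or kill each element of $B$. For $i=m$ the operators differ by a sign on each weight space. Consequently all $\te_i^\bullet,\tf_i^\bullet$ preserve $L_\K$, and they act on $B$ as $\te_i,\tf_i$ do, up to powers of $\zeta$.

The crystal is connected. So for each vertex we can apply a product of the new operators to $u$ and obtain a vector of $M^\bullet$ which represents that vertex up to a power of $\zeta$. These vectors form an $\A_\K$-basis of $L_\K$. Their $\A$-span is therefore $L^\bullet=L_\K\cap M^\bullet$, which is stable under $\te_i^\bullet,\tf_i^\bullet$. Modulo $q$, the nonzero matrix entries of these operators are rational and are powers of $\zeta$, so they equal $\pm1$. Let $B^\bullet$ consist of the classes of these vectors and their negatives.

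It remains to check the sign in the last axiom. If $\tf_i^\bullet b\ne0$, then $\te_i^\bullet\tf_i^\bullet b=\pm b$. The sign is $+$, because $E=\te_i^\bullet\tf_i^\bullet$ is idempotent modulo $q$. This is clear for $i\ne m$. For $i=m$ we have $E^2=v^{h-1}[h]E$ on the weight space of $b$, where $h=\langle h_m,\wt b\rangle\ge1$. Hence $(L^\bullet,B^\bullet)$ is the required crystal base. \qed

\subsection{The main theorem}
\begin{thm}\label{main}
Let $\g=\mf b,\mf b^\bullet,\mf c$. The irreducible objects of $\Oi_q(m|n)$ are the modules $L_q(\lambda,\ell)$ with $(\lambda,\ell)\in\cP(\g)$. Each has a crystal base, unique up to a nonzero scalar, whose crystal is isomorphic to $\bT(\lambda,\ell)$. For $\mf b^\bullet$, the crystal $\bT(\lambda,\ell)$ is by definition the one of type $\mf b$.
\end{thm}
\pf By Theorem \ref{semisimple} and Proposition \ref{irreducible}, there are no other irreducible objects. By Lemma \ref{primitive}, Theorem \ref{components} and Proposition \ref{twist}, each $L_q(\lambda,\ell)$ lies in the category and has a crystal base $(L,B)$ with connected crystal. By Theorem \ref{connected}, we can take this crystal to be $\bT(\lambda,\ell)$.

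For uniqueness we adapt the argument of \cite[Lemma 2.7]{BKK}, which works in all three types. Let $(L',B')$ be another crystal base. After rescaling, the two agree in the highest weight $\Lambda$. By connectedness and Nakayama's lemma, the Kashiwara operators generate $L$ from $L_\Lambda$. Hence $L\subset L'$.

If $L\ne L'$, there is a weight vector $y\in L\setminus qL$ which lies in $qL'$. Choose a vertex occurring in the class of $y$, and a product $X$ of Kashiwara operators taking it to the vertex of weight $\Lambda$. Since $X$ is injective on the vertices it does not kill, it kills all other vertices of the weight of $y$. So $Xy$ generates $L_\Lambda=L'_\Lambda$, contradicting $Xy\in qL'$. Thus $L=L'$. Connectedness now gives $B\subset B'$, and so $B=B'$. \qed

\begin{cor}\label{equivalence}
The categories $\Oi_q(m|n)$ and $\Oi(m|n)$ are semisimple tensor categories. The assignment $L_q(\lambda,\ell)\mapsto L(\lambda,\ell)$ is a character preserving bijection between their irreducible objects. It extends to an equivalence when $\g_{m|n}$ is also taken over $\Q(q)$. Every module in $\Oi_q(m|n)$ has a crystal base.
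\end{cor}
\pf By Theorem \ref{main} and Proposition \ref{irreducible}, $L(\lambda,\ell)$ has the character of $L_q(\lambda,\ell)$ for every $(\lambda,\ell)\in\cP(\g)$, so it lies in $\Oi(m|n)$. Together with Lemma \ref{weights} and Theorem \ref{semisimple}, this proves everything except the equivalence.

The classical statements hold over any subfield of $\C$, and hence over $\Q(q)$. Indeed, irreducibility in Proposition \ref{irreducible} descends from $\C$, and the proof of Theorem \ref{semisimple} does not depend on the field. The irreducible objects have only scalar endomorphisms. By Lemma \ref{weights}, a direct sum of them lies in the category exactly when the multiplicities are finite and only finitely many levels occur. Taking multiplicity spaces therefore identifies each of the two categories with the category of families of finite dimensional vector spaces indexed by $\cP(\g)$ and supported in finitely many levels. \qed

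\end{document}
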